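\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Fr}{\mathrm{Free}}

\title{On the extent and the diameter of the standard web of Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green, H\"ubsch and Wang showed that complete intersection Calabi--Yau 3-folds in products of projective spaces are connected by projective conifold transitions. We prove the same when the factors are arbitrary rational homogeneous varieties or Fano manifolds of coindex at most three, and for towers of Grassmann bundles over such products. We also prove it for ample complete intersections in any smooth projective toric variety. Only ordinary double points occur, and no flops are used. For products of projective spaces we show that four transitions always suffice.
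\end{abstract}

\maketitle

\section{Introduction}

In this paper a Calabi--Yau 3-fold is a smooth connected complex projective 3-fold $X$ with $K_X\sim0$ and $H^1(\cO_X)=0$. A conifold transition contracts disjoint rational curves on $X$ to ordinary double points (ODPs) of a projective variety, and then smooths that variety. Reid \cite{R3} suggested that transitions of this kind should link the moduli spaces of Calabi--Yau 3-folds. We study the problem for \emph{complete intersections} in a projective manifold $V$. By this we mean zero schemes of sections of $\dim V-3$ globally generated line bundles whose sum is $-K_V$.

Green and H\"ubsch \cite{GH} found that all complete intersection Calabi--Yau 3-folds in products of projective spaces (CICYs) are linked by conifold transitions. A complete proof is due to Wang \cite[Theorem 1.1]{W}. We call the \emph{standard web}, and denote by $\cW$, the class of 3-folds that can be reached from a CICY by deformations and projective conifold transitions in either direction.

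For other ambient spaces, the known connections mostly pass through worse singularities. Toric hypersurfaces were linked by computer through nested reflexive polytopes \cite{AKMS,KS}, and the recent work \cite{AGNT} uses contractions of divisors. Kapustka \cite{Kap} joined five families in homogeneous spaces, and many weighted families, to the CICYs by unprojections, which contract del Pezzo surfaces. Conifold transitions from complete intersections in Grassmannians to toric ones were constructed in \cite{BCKS}. Our first result keeps the conclusion of \cite{GH,W} for a much wider class of ambient spaces.

\begin{theorem}[$=$ Theorem \ref{main}]\label{mainintro}
Let $V_0$ be a product of rational homogeneous varieties and Fano manifolds of coindex at most $3$, and let $V$ be a Grassmann tower over $V_0$. Every Calabi--Yau 3-fold which is a complete intersection of admissible divisors in $V$ belongs to $\cW$. Thus any two such 3-folds are connected by a finite sequence of conifold transitions.
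\end{theorem}

The coindex of a Fano manifold $F$ is $\dim F+1-\operatorname{index}F$. Projective spaces are the case of coindex $0$, and every Fano manifold of dimension at most $3$ is allowed. Towers and admissible divisors are defined in Definition \ref{tower}. \emph{Every} globally generated line bundle is admissible on $V_0$, on generalized Bott manifolds, on Bott--Samelson varieties, and on products of these. Quiver flag varieties are Grassmann towers as well.

In the original setting we replace ``a finite sequence'' by a uniform bound.

\begin{theorem}[$=$ Theorem \ref{four}]\label{fourintro}
For every CICY $X$ there is a CICY $Z$ which has, up to deformation, one conifold transition to $X$ and one to the tetraquadric in $(\bP^1)^4$. Hence any two CICYs are connected by at most four conifold transitions.
\end{theorem}

An example shows the idea behind Theorem \ref{mainintro}. Let $X$ be a section by four hyperplanes of $OG(2,7)$, the variety of lines on a five-dimensional quadric. The hyperplane bundle is the determinant of a spinor bundle of rank two, so we can specialize one equation to a $2\times2$ determinant. The resulting conifold has a small resolution in the variety of isotropic flags $U_2\subset U_3$. This variety is also a $\bP^2$-bundle over the quadric $OG(3,7)=Q^6$. Projection to $Q^6$ is a second determinantal contraction, and leads to the intersection of a quadric and a quartic in $\bP^5$.

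Determinantal contractions, which come from \cite{CDLS}, do not cover all cases. We supplement them with a contraction for quadric bundles (Proposition \ref{quadric}), with blow-ups, and with nodal degenerations of the ambient space. For Fano factors we rely on their classification. Theorem \ref{fourintro} rests on the fact that a whole forest of determinantal contractions creates only ODPs (Proposition \ref{forest}).

The last section treats toric ambient spaces and states what remains open.

\begin{theorem}[$=$ Theorem \ref{toric}]
Every Calabi--Yau 3-fold which is a complete intersection of ample divisors in a smooth projective toric variety belongs to $\cW$.
\end{theorem}

\section{Preliminaries}

We call a globally generated vector bundle \emph{free}, and write $\Fr(V)$ for the monoid of free line bundles on $V$. Line bundles are written additively and pull-backs are omitted. The letter $h$ denotes the hyperplane class of an auxiliary projective space, and $Q^k$ is a smooth quadric of dimension $k$. The bundles $\bP(\cE)$ and $\Gr(\cE,r)$ parametrize quotients of rank $1$ and $r$. The tautological class of $\bP(\cE)$ is $\xi$.

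Let $\widehat X$ and $\widetilde X$ be smooth projective 3-folds, possibly disconnected. A \emph{conifold transition} from $\widehat X$ to $\widetilde X$ is a small resolution $\widehat X\to\overline X$ of a projective 3-fold with only ODPs, together with a smoothing of $\overline X$ to $\widetilde X$. We allow $\overline X$ to be smooth. From now on $\sim$ denotes the equivalence relation generated by conifold transitions and smooth projective deformations.

We use two standard facts. First, a conifold transition is a surgery along 2-spheres, and it preserves $\pi_0$, $\pi_1$ and the property of being Calabi--Yau. Second, the normal variety obtained from a smooth 3-fold by contracting a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$ has an ODP \cite[\S5]{R1}.

\begin{lemma}\label{bertini}
Let a vector bundle on a smooth variety be generated by a finite-dimensional space $U$ of sections. Then a general element of $U$ is transversal to any given finite collection of smooth locally closed subvarieties of the total space.
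\end{lemma}

\begin{proof}
The evaluation map is smooth, so the preimages of these subvarieties are smooth. Apply generic smoothness to their projections to $U$.
\end{proof}

\begin{definition}\label{tower}
A \emph{Grassmann tower} over $V_0$ is a sequence $V=V_k\to\dots\to V_0$, $k\ge0$, with monoids $N_i\subset\Fr(V_i)$ obtained as follows. We put $N_0=\Fr(V_0)$. Next, $V_i=\Gr(\cE_i,r_i)$ for a free bundle $\cE_i$ on $V_{i-1}$ with $\det\cE_i\in N_{i-1}$ and $0<r_i<\operatorname{rank}\cE_i$. Finally $N_i=N_{i-1}+\mathbb NH_i$, where $H_i$ is the determinant of the universal quotient. The elements of $N_k$ are called \emph{admissible}.
\end{definition}

\begin{example}\label{examples}
A product of towers is a tower. The following are towers over a point.

(1) A \emph{generalized Bott manifold} is an iterated projectivization of sums of line bundles. It can be presented so that every nef line bundle is admissible. Indeed, assume this for $V_{i-1}$. Twist $\cE_i=\bigoplus_aD_a$ so that each coordinate of the $D_a$ in the basis $H_1,\dots,H_{i-1}$ has minimum $0$. If $dH_i+M$ is nef, then $d\ge0$ and all $dD_a+M$ are nef. Hence $M\in N_{i-1}$.

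(2) A Bott--Samelson variety is a tower of $\bP^1$-bundles whose free line bundles are the nonnegative combinations of suitable tautological classes \cite[\S3]{LT}. So all of them are admissible.

(3) A quiver flag variety is a tower in which $\cE_i$ is a sum of trivial bundles and earlier universal quotients \cite{Cr}. Here the admissible classes are the nonnegative combinations of the determinants of the universal quotients.
\end{example}

\section{Configurations and Elementary Transitions}

A \emph{configuration} $[V\|L_1,\dots,L_m]$ consists of a projective manifold $V$ of dimension $m+3$ and free line bundles $L_j$. A \emph{member} is a common zero scheme of sections of the $L_j$ which is smooth of dimension $3$, or empty. By Lemma \ref{bertini}, the members form a smooth projective family over a dense open subset of $\bigoplus H^0(L_j)$. We use the same symbol for their deformation class. A singular zero scheme of dimension $3$ is smoothed by moving its equations into this open set.

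The configuration is \emph{anticanonical} if $\sum L_j=-K_V$. It is \emph{Calabi--Yau} if, in addition, its members are Calabi--Yau 3-folds. We write $L^{\times k}$ for $k$ copies of $L$. If $R$ is a list of free line bundles on $B$, then $\Sigma R$ is their sum and $B_R\subset B$ is the smooth zero scheme of general sections.

The first lemma is the determinantal contraction of \cite{CDLS} and \cite[\S5]{W}, for a bundle which need not split.

\begin{lemma}\label{det}
Let $\cE$ be a free bundle of rank $k$ on $B$, and let $M_1,\dots,M_k$ and $R$ be free on $B$. There is a conifold transition from $[\bP(\cE)\|\xi+M_1,\dots,\xi+M_k,R]$ to $[B\|\det\cE+\sum M_j,R]$. One of these is anticanonical if and only if the other is.
\end{lemma}

\begin{proof}
General sections of the $\xi+M_j$ give a map $\varphi\colon\bigoplus M_j^{-1}\to\cE$ on the 4-fold $B_R$, and their zero scheme is $\bP(\operatorname{coker}\varphi)$. By Lemma \ref{bertini}, $\varphi$ is transversal to the strata of corank $a$, which have codimension $a^2$. So $\overline X=\{\det\varphi=0\}$ is smooth outside finitely many points of corank $2$. At such a point the entries of the $2\times2$ Schur complement are local coordinates. Hence $\overline X$ has an ODP there, and $\bP(\operatorname{coker}\varphi)\to\overline X$ is a small resolution. The last assertion follows from $K_{\bP(\cE)/B}=-k\xi+\det\cE$.
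\end{proof}

Taking $\cE=\cO^{\oplus2}$ gives the \emph{splitting} rule for free $L',L''$:
\begin{equation}\label{split}
[V\|L'+L'',R]\sim[V\times\bP^1\|L'+h,L''+h,R].
\end{equation}

The next result extends the double solid construction of \cite[Example 5.8]{W}.

\begin{proposition}\label{quadric}
Let $f\colon V\to B$ be smooth, and let $H$ be a free line bundle whose sections embed each fibre as $Q^k\subset\bP^{k+1}$, $k\ge1$. Let $[V\|H+M_1,\dots,H+M_k,R]$ be anticanonical, with $M_j$ and $R$ free on $B$. Assume that $D=-K_B-\Sigma R$ is free. Then this configuration has a conifold transition to a smooth double cover $\{y^2=g\}$ of $B_R$, with $g\in H^0(2D)$. Consequently
\[
[V\|H+M_1,\dots,H+M_k,R]\sim[B\times\bP^1\|D+2h,R].
\]
\end{proposition}

\begin{proof}
The bundle $\cE=f_*H$ is free of rank $k+2$. The dual of the equation of $V\subset\bP(\cE)$ is a nondegenerate quadratic form $q$ on $\cE$ with values in a line bundle $\Lambda$. A point of $V_b$ corresponds to an isotropic line $\ell\subset\cE_b$, and $s\in\cE_b$ vanishes at that point if and only if $s\in\ell^\perp$. We have $\det(\ell^\perp/\ell)=\det\cE-\Lambda$, and adjunction gives $D=\det\cE-\Lambda+\sum M_j$.

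Let $X$ be the member defined over the 3-fold $B_R$ by general sections $s_j$ of $\cE\otimes M_j$. On $X$ the $s_j$ lie in $\ell^\perp$, so $y=s_1\wedge\dots\wedge s_k$, computed in $\ell^\perp/\ell$, is a section of $D|_X$. Up to a constant, $y^2$ is the Gram determinant $\gamma=\det(q(s_i,s_j))$. This defines a morphism from $X$ to $\overline X=\{y^2=\gamma\}$.

Consider the tuples $(s_j)$ whose span has dimension $k-a$ and has a radical of dimension $b$. By Witt's theorem they form a smooth stratum, of codimension $a(a+2)+b(b+1)/2$ if nonempty. By Lemma \ref{bertini} only the following four strata are met, and they are met transversally. Note that the Gram matrix is a submersive function of the tuple when $a=0$.
\begin{itemize}
\item $(a,b)=(0,0)$. Here $\gamma\ne0$, and the fibre of $X$ consists of two points. A reflection fixing all $s_j$ exchanges them, so $y$ takes opposite values on them.
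\item $(0,1)$. Here $\gamma$ is a local coordinate, and the fibre is one point.
\item $(0,2)$. Up to a unit, $\gamma=uw-v^2$ in local coordinates. The fibre is a line.
\item $(1,0)$. Say $s_1,\dots,s_{k-1}$ are independent. Let $s'$ be the projection of $s_k$ to their orthogonal complement, which has rank $3$. The components of $s'$ are local coordinates, and $\gamma$ is a unit times $q(s',s')$. The fibre is a smooth conic.
\end{itemize}
So $\overline X$ has only ODPs. By Zariski's main theorem, $X\to\overline X$ is a small resolution. Moving $\gamma$ in the free system $|2D|$ smooths $\overline X$. For the last assertion, apply the same result to the conic bundle $B\times\bP^1\to B$, with $H=2h$ and $M_1=D$.
\end{proof}

The third transition is modelled on the classical quintic containing a plane.

\begin{lemma}\label{blowup}
Let $[V\|L_1,\dots,L_{c-1},R]$ be a configuration and $Z\subset V$ a submanifold of codimension $c\ge2$. Let $E\subset\Bl_ZV$ be the exceptional divisor. If all $L_j-E$ are free, then
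\[
[\Bl_ZV\|L_1-E,\dots,L_{c-1}-E,R]\sim[V\|L_1,\dots,L_{c-1},R].
\]
\end{lemma}

\begin{proof}
After cutting by general sections of $R$, we may assume that $R$ is empty and that $Z$ is a smooth surface or empty. General sections $s_j$ of $L_j-E$ define a member $\widehat X\subset\Bl_ZV$ and a subscheme $\overline X\subset V$ containing $Z$.

A base point free subsystem of $|\cO_{\bP^{c-1}}(1)|$ is complete. Hence the differentials of the sections of $L_j-E$ generate $N_Z^*\otimes L_j$. By Lemma \ref{bertini}, the $(c-1)\times c$ matrix $(ds_j)$ has rank $c-1$ on $Z$, except at finitely many points where it meets the stratum of rank $c-2$ transversally.

Where the rank is $c-1$, $\overline X$ is smooth and the fibre of $\widehat X$ is a point. At an exceptional point the fibre is a line. There $c-2$ of the equations cut out a smooth 4-fold containing $Z=\{x_1=x_2=0\}$. The remaining equation is $x_1a+x_2b$, where $a,b$ restrict to local coordinates on $Z$. This is an ODP, and $\widehat X\to\overline X$ is a small resolution.
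\end{proof}

Finally, we record a dimension count.

\begin{lemma}\label{base}
Let $V\to B$ be smooth with fibres of dimension $d$. Let $[V\|L_1,\dots,L_s,R]$ be Calabi--Yau, with the $L_j$ ample on the fibres and $R$ free on $B$. Then $\dim B_R=3+s-d\ge0$. If this number is $0$, then $B_R$ is a point. If it is $1$, then $B_R\cong\bP^1$.
\end{lemma}

\begin{proof}
A general member $X$ is nonempty and maps to $B_R$. If $s\le d$, the $s$ ample divisors meet in every fibre, so $X\to B_R$ is onto. Now use that $X$ is connected and $b_1(X)=0$.
\end{proof}

\section{Calabi--Yau Configurations in Products of Projective Spaces}

Let $P=\prod_{i\in I}\bP^{n_i}$, with hyperplane classes $h_i$. Consider a configuration $[B\times P\|L_1,\dots,L_m]$ such that
\[
L_j=M_j+\sum\nolimits_iq_{ij}h_i,\qquad M_j\in\Fr(B),\qquad\sum\nolimits_jq_{ij}=n_i+1.
\]
Its \emph{graph relative to $B$} has a vertex for each factor $i$ and for each equation $j$, with $q_{ij}$ edges between them. When $B$ is a point, this is the diagram used by Green and H\"ubsch.

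\begin{proposition}\label{forest}
Suppose that the graph is a forest. For each connected component $\kappa$ put $M_\kappa=\sum_{j\in\kappa}M_j$. Then projection to $B$ gives a single conifold transition from $[B\times P\|L_1,\dots,L_m]$ to $[B\|(M_\kappa)_\kappa]$.
\end{proposition}

\begin{proof}
Let $X$ be a general member and $\pi\colon X\to B$ the projection. Write $x_i$ for the image of a point $x$ in $\bP^{n_i}$.

\emph{Step 1: elimination.} The factor $\bP^{n_i}$ occurs in exactly $n_i+1$ equations, linearly in each. Replace these equations by their determinant and drop the factor. The old zero scheme maps onto the new one, and the fibres are linear spaces. The map is an isomorphism of schemes over the open set where the corank is $1$. None of this needs the equations to be general. The new graph is again a forest, so we can eliminate all factors in any order.

We obtain a scheme $\overline X\subset B$, cut out by sections of the $M_\kappa$, and a surjection $\pi\colon X\to\overline X$ with connected fibres. It is an isomorphism near any fibre which is a single point. Eliminating $i$ last, we also see:
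\begin{equation}\label{linear}
\text{each fibre of $\pi$ maps onto a linear subspace of $\bP^{n_i}$, with connected fibres.}
\end{equation}

\emph{Step 2: smallness.} For nonempty $S\subset I$, put $n(S)=\sum_{i\in S}n_i$, and let $a(S)$ be the number of equations adjacent to $S$. The set $S$ and these equations span a forest with $n(S)+|S|$ edges and $|S|+a(S)$ vertices. Thus $a(S)\ge n(S)+1$.

Consider the pairs $(x,y)$ of points of $B\times P$ over one point of $B$ such that $x_i\ne y_i$ exactly for $i\in S$. They form a smooth variety of dimension $m+3+n(S)$. The condition $x,y\in X$ consists of $m+a(S)$ equations, because an equation not adjacent to $S$ has the same value at $x$ and $y$. If $j$ is adjacent to $S$, the sections of $L_j$ separate $x$ and $y$. So Lemma \ref{bertini} applies, and these equations define a smooth scheme $\Delta_S$ of dimension $3+n(S)-a(S)\le2$, or the empty set.

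Hence the complement of the diagonal in $X\times_BX$ has dimension at most $2$. The fibres of $\pi$ are connected, so finitely many of them are curves and the others are points. By Step 1, $\overline X$ is a three-dimensional complete intersection with isolated singularities. It is therefore normal.

\emph{Step 3: the exceptional fibres are irreducible.} Let $C$ be a component of a one-dimensional fibre, and let $S(C)$ be the nonempty set of $i$ for which $x_i$ is nonconstant on $C$. Let $i\in S(C)$. By \eqref{linear}, $x_i$ maps $C$ isomorphically onto a line and is constant on the other components of the fibre. So $C\cong\bP^1$, and different components have disjoint sets $S(C)$.

Suppose that two components $C,C'$ meet at $p$, and put $S=S(C)$, $S'=S(C')$. Consider the triples $(x,z,y)$ in $B\times P$ over one point of $B$ such that $x$ differs from $z$ exactly in the factors of $S$, and $y$ differs from $z$ exactly in those of $S'$. They form a smooth variety of dimension $m+3+n(S)+n(S')$.

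If $j$ is adjacent to both $S$ and $S'$, the three points impose independent conditions on $L_j$. Indeed, $S\cap S'=\emptyset$, so a linear form in a factor of $S$ can vanish at $z,y$ and not at $x$, and symmetrically for $S'$. By Lemma \ref{bertini}, the triples lying in $X$ have codimension $m+a(S)+a(S')$, hence dimension at most $1$. But the triples $(x,p,y)$ with $x\in C\setminus p$ and $y\in C'\setminus p$ form a surface. This is a contradiction.

\emph{Step 4: normal bundles.} Let $C$ be an exceptional fibre, $N$ its normal bundle, $S=S(C)$ and $B'=B\times\prod_{i\notin S}\bP^{n_i}$. Take distinct points $x,y\in C$. Near $(x,y)$ the scheme $\Delta_S$ is $X\times_{B'}X$. It is smooth of dimension at most $2$ and contains an open subset of $C\times C$. So its tangent space is $T_xC\oplus T_yC$.

This means that $N_x\oplus N_y$ injects into the tangent space of $B'$ at the image of $C$. Dually, $H^0(N^*)\to N^*_x\oplus N^*_y$ is surjective, so both summands of $N^*$ have degree at least $1$. Since $K_X$ is pulled back from $B$, we have $\deg N^*=2$. Thus $N=\cO(-1)^{\oplus2}$, and $\overline X$ has only ODPs.
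\end{proof}

\begin{theorem}\label{four}
For every CICY $X$ there is a CICY $Z$ which has, up to deformation, one conifold transition to $X$ and one to the tetraquadric in $(\bP^1)^4$. Hence any two CICYs are connected by at most four conifold transitions.
\end{theorem}

\begin{proof}
Let $X$ be a general member of $[P\|L_1,\dots,L_m]$, with graph $\Gamma$ relative to a point. If $\Gamma$ were disconnected, $X$ would be a product of at least two complete intersections with trivial canonical class. A factor of dimension $0$ is an anticanonical divisor on a smooth curve, so it has an even number of points. A factor of dimension $1$ has $b_1\ne0$. Both are impossible, so $\Gamma$ is connected.

The graph has $m+|I|$ vertices and $\sum(n_i+1)=m+3+|I|$ edges. A spanning tree therefore omits exactly four edges. For each omitted edge $e=(i,j)$, introduce a factor $\bP^1$ with class $t_e$, replace $L_j$ by $L_j-h_i+t_e$, and add an equation $h_i+t_e$. Let $Z$ be a general member of the resulting configuration on $P\times(\bP^1)^4$.

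Relative to $P$, its graph is a forest whose components give back the $L_j$. Relative to $(\bP^1)^4$, its graph is the spanning tree with four leaves attached, and this single component gives the class $2\sum t_e$. Apply Proposition \ref{forest} to both projections.
\end{proof}

\begin{remark}
For the quintic, $Z$ occurs in the chain of \cite[Remark 4.5]{W}. The bound two for the distance to the tetraquadric is optimal. Indeed, the tetraquadric and the intersection of four quadrics in $\bP^7$ have different Picard numbers and the same Euler number $-128$, whereas each ODP changes the Euler number by $2$.
\end{remark}

\section{Connecting Grassmann Towers and Homogeneous Varieties}

\begin{definition}
Let $N\subset\Fr(B)$ be a submonoid. The pair $(B,N)$ is \emph{good} if, for every product $P$ of projective spaces, each Calabi--Yau configuration on $B\times P$ with line bundles in $N+\Fr(P)$ belongs to $\cW$. A projective manifold $F$ with $H^1(\cO_F)=0$ is \emph{removable} if $(B\times F,N+\Fr(F))$ is good whenever $(B,N)$ is good.
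\end{definition}

A point is good, and a product of removable manifolds is removable. In the proofs below we absorb factors $P$ into $B$, including those created by \eqref{split}.

Let $V\to B$ be one of the fibrations in the table below, with $\cE$ free of rank $n$. Here $G_2^{\rm ad}\subset G(2,7)$ is the adjoint variety of $G_2$. Let $\cQ$ be the universal quotient in the first two rows, the spinor bundle for $OG(2,7)$, and the dual tautological subbundle in the other two rows. It is free of rank $r$, and $H=\det\cQ$ generates the Picard group of the fibres.
\[
\begin{array}{l|c|l|l|l}
V&r&V'&\text{fibre of }\bP(\cQ)\to V'&D_0\\ \hline
\Gr(\cE,2)&2&\bP(\cE)&\bP^{n-2}&(n-2)\xi+\det\cE\\
\Gr(\cE,3),\ n=5&3&\bP(\cE)&G(2,4)=Q^4&2\xi+2\det\cE\\
B\times G_2^{\rm ad}&2&B\times Q^5&\bP^1&3\xi\\
B\times OG(2,7)&2&B\times Q^6&\bP^2&4\xi\\
B\times LG(3,6)&3&B\times\bP^5&LG(2,4)=Q^3&3\xi
\end{array}
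\]
Consider an anticanonical configuration $[V\|H+M_1,\dots,H+M_s,R]$ with $M_j$ and $R$ free on $B$. By Lemma \ref{det} it is equivalent to
\begin{equation}\label{up}
[\bP(\cQ)\|\xi+M_1,\xi^{\times(r-1)},H+M_2,\dots,H+M_s,R].
\end{equation}
The variety $\bP(\cQ)$ is a bundle of two-step flags over $B$, and $V'$ is the target of its other projection. The class $\xi$ comes from the tautological or hyperplane class of $V'$. The system $|H|$ embeds the fibres of $\bP(\cQ)\to V'$ as linear spaces or quadrics. By Lemma \ref{det} or Proposition \ref{quadric} respectively, \eqref{up} is equivalent to
\begin{equation}\label{down}
[V'\|\xi+M_1,\xi^{\times(r-1)},D,R]\quad\text{or}\quad[V'\times\bP^1\|\xi+M_1,\xi^{\times(r-1)},D+2h,R].
\end{equation}
Here $D=-K_{V'}-r\xi-M_1-\Sigma R=D_0+M_2+\dots+M_s$. In the first two rows, the value of $D_0$ follows from $K_{V/B}=-nH+r\det\cE$.

\begin{proposition}\label{grass}
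Let $(B,N)$ be good, and let $\cE$ be a free bundle of rank $n$ with $\det\cE\in N$. Then $(\Gr(\cE,r),N+\mathbb NH)$ is good for $0<r<n$.
\end{proposition}

\begin{proof}
By \eqref{split} it suffices to treat Calabi--Yau configurations
\[
[\Gr(\cE,r)\|H+M_1,\dots,H+M_n,R]
\]
with $M_j$ and $R$ in $N$. For $r=1$ apply Lemma \ref{det}. This also covers $r=n-1$, since $\Gr(\cE,n-1)=\bP(\wedge^{n-1}\cE)$. For $r=2$ and for $(n,r)=(5,3)$, \eqref{down} reduces us to $r=1$.

By Lemma \ref{base}, $\dim B_R=4-(r-1)(n-r-1)\ge0$. This leaves $(n,r)=(6,4)$, $(7,5)$ and $(6,3)$.

In the first case $B_R\cong\bP^1$, and $-K_{B_R}=4\det\cE+\sum M_j$ has degree $2$. So the free bundle $\cE|_{B_R}$ has degree $0$ and is trivial. We get a configuration on $G(2,6)\times\bP^1$, which is covered by the case $r=2$. In the second case $B_R$ is a point, and we get a configuration on $G(2,7)$, which is covered likewise.

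In the third case we get $[G(3,6)\|H^{\times6}]$. Apply the step \eqref{up} with the universal quotient, and again with the dual of the universal subbundle. The result is $[Fl(1,3,5;6)\|\xi^{\times3},\eta^{\times3},H^{\times4}]$, where $\xi,\eta$ are the hyperplane classes of the divisor $Fl(1,5;6)\subset\bP^5\times\bP^5$. The projection to $Fl(1,5;6)$ has fibre $Q^4$. Proposition \ref{quadric} leads to
\[
[Fl(1,5;6)\times\bP^1\|\xi^{\times3},\eta^{\times3},2\xi+2\eta+2h],
\]
whose general member is a CICY.
\end{proof}

In particular, Grassmannians and generalized Bott manifolds are removable.

\begin{lemma}\label{inherit}
Let $F'$ be removable. Let $F$ be a smooth transversal intersection of free divisors in $F'$, or a smooth double cover $\{y^2=g\}$ of $F'$ with $g\in H^0(2A)$ and $A$ free. Assume that $\operatorname{Pic}F'\to\operatorname{Pic}F$ is bijective. Assume also that, whenever $-K_F$ is written as a sum of free line bundles, the summands come from free line bundles on $F'$. Then $F$ is removable.
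\end{lemma}

\begin{proof}
Lift the line bundles of a Calabi--Yau configuration from $B\times F$ to $B\times F'$. In the first case, add the equations of $F$. In the second, pull back to $B\times\bP(\cO\oplus A)$ and add the equation of $F\in|2\xi|$. By adjunction the new configuration is anticanonical, and by Lemma \ref{bertini} it shares a member with the old one. It lies in $\cW$ by hypothesis and Proposition \ref{grass}.
\end{proof}

The last hypothesis holds if the nef cones of $F$ and $F'$ agree and all nef line bundles on $F'$ are free. For example, $Q^k$ is removable for $k\ge3$.

\begin{proposition}\label{homog}
Every rational homogeneous variety $F$ is removable.
\end{proposition}

\begin{proof}
We may assume that the group is simple. The monoid $\Fr(F)$ is generated by the fundamental weights $\omega_\alpha$ of the marked nodes. Write $-K_F=\sum m_\alpha\omega_\alpha$ and $c(F)=\dim F+1-\sum m_\alpha$. In a Calabi--Yau configuration on $B\times F$, at most $\sum m_\alpha$ line bundles are nontrivial on $F$, and at most $\dim B$ are trivial on $F$. Hence $c(F)\le4$ if such a configuration exists, and otherwise there is nothing to prove.

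\emph{Picard number one.} Here $c(F)$ is the coindex. Its values for the classical groups are
\begin{align*}
c(G(k,n))&=(k-1)(n-k-1),\\
c(IG(k,2n))&=(k-1)(4n-3k)/2,\\
c(OG(k,n))&=(k-1)(n-k)-k(k+1)/2+2\qquad(2k\le n-3),\\
c(OG^+(n,2n))&=(n-2)(n-3)/2.
\end{align*}
For $F_4,E_6,E_7,E_8$ it is at least $5$, the extreme cases having (dimension, index) equal to $(15,11)$ and $(16,12)$. Apart from Grassmannians and quadrics, this leaves
\[
IG(2,6),\quad G_2^{\rm ad},\quad OG(2,7),\quad LG(3,6),\quad S=OG^+(5,10).
\]
The first is a hyperplane section of $G(2,6)$, so Lemma \ref{inherit} applies. The next three are removable by \eqref{split} and \eqref{down}.

The variety $S$ has dimension $10$, and $-K_S=8H$. After \eqref{split}, Lemma \ref{base} reduces us to
\[
[S\times\bP^1\|H+h,H+h,H^{\times6}]\quad\text{or}\quad[S\times\bP^1\|H+2h,H^{\times7}].
\]
Both are equivalent to $[S\|2H,H^{\times6}]$. For the first this is \eqref{split}. By Proposition \ref{quadric}, the second is equivalent to a double cover of a three-dimensional linear section of $S$, branched in $|2H|$. Now consider $[\bP(\cO\oplus H)\|2\xi,\xi,H^{\times6}]$, with fibre coordinates $y,z$ and first two equations $y^2=gz^2$ and $ty=lz$, for general $g\in H^0(2H)$ and $l\in H^0(H)$. For $t=0$ we get this double cover. For general $t\in\mathbb C$ we get a member of $[S\|2H,H^{\times6}]$.

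The dual tautological bundle $\mathcal U^*$ on $S$ is free of rank $5$, with determinant $2H$. Its projectivization is a $Q^6$-bundle over $Q^8$, with fibres embedded by $|H|$ as quadrics. Lemma \ref{det} and Proposition \ref{quadric} give
\[
[S\|2H,H^{\times6}]\sim[\bP(\mathcal U^*)\|\xi^{\times5},H^{\times6}]\sim[Q^8\times\bP^1\|\xi^{\times5},3\xi+2h].
\]
The general member of the last configuration is a CICY.

\emph{Higher Picard number, classical groups and $G_2$.} Forgetting the smallest space of a flag $U_a\subset U_b\subset\cdots$ is a Grassmann bundle $\Gr(U_b^*,a)$ with $H=\omega_a$. Repeating this, we reach Picard number one or $OG(n-1,2n)$. The latter is a projective bundle over a spinor variety. Likewise the full flag variety of $G_2$ is a $\bP^1$-bundle over $G_2^{\rm ad}$. In both cases the remaining fundamental weight is a free tautological class. So Proposition \ref{grass} applies.

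\emph{Higher Picard number, other groups.} It suffices to show that marking one more node $\alpha$ does not decrease $c$. The dimension grows by the dimension $d$ of the fibre. The new coefficient $m_\alpha$ is the index of the fibre, so $m_\alpha\le d+1$. The old coefficients are $m_\beta=2-\sum_\gamma\langle\gamma,\beta^\vee\rangle$, where $\gamma$ runs over the positive roots of the Levi subgroup. Each pairing is nonpositive, so no $m_\beta$ increases. Moreover $m_\beta$ drops if $\beta$ is adjacent to the component of the Levi diagram containing $\alpha$, and such a $\beta$ exists. Thus $c$ does not decrease.
\end{proof}

\section{Connecting Fano Manifolds of Coindex at Most Three}

We use the classification due to Iskovskikh, Fujita, Mori, Mukai, Mella and Wi\'sniewski, see \cite[Chapter 12]{IP} and \cite{MM,Mu,Me,Wi}. The lists are recalled where they are needed.

\begin{lemma}\label{blowdown}
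Let $F'$ be a projective manifold of dimension $2$ or $3$, and let $F=\Bl_ZF'$ with $Z$ smooth and connected of codimension $2$. Assume that $-K_F$ is free and big. If $Z$ is a rational curve, assume that $-K_{F'}\cdot Z>0$. Then $-K_{F'}$ is free and big. If $F'$ is removable, so is $F$.
\end{lemma}

\begin{proof}
Suppose that $-K_{F'}=A+A'$, where $A-E$ is free on $F$ and $A'$ is free on $F'$. We claim that $A$ is free. It has no base points outside $Z$. By Kawamata--Viehweg vanishing $H^1(F,A-E)=0$, so $H^0(A)\to H^0(A|_Z)$ is onto. It remains to show that $A|_Z$ is free when $Z$ is a curve.

The bundle $N_Z^*\otimes A$ is free, hence so is its determinant $G$. Adjunction gives $A|_Z=G+K_Z+A'|_Z$, which is free if $Z$ has positive genus. If $Z$ is rational, then $2A\cdot Z=\deg G-2-K_{F'}\cdot Z\ge-1$, so $A\cdot Z\ge0$. This proves the claim. Taking $A'=0$ shows that $-K_{F'}$ is free, and it is clearly big.

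In an anticanonical configuration on $B\times F$, exactly one line bundle has degree $1$ on the fibres of $E\to Z$. The others come from free line bundles on $B\times F'$. By the claim, Lemma \ref{blowup} applies with centre $B\times Z$.
\end{proof}

For a smooth projective 3-fold $F$ with $-K_F$ free, put $\cD(F)=[F\times\bP^1\|-K_F+2h]$.

\begin{lemma}\label{nodal}
Let $\overline Y$ be a Fano 3-fold with only ODPs and with $-K_{\overline Y}$ free. Let $Y$ be a projective small resolution and $F$ a smoothing. Then $\cD(Y)\sim\cD(F)$.
\end{lemma}

\begin{proof}
A general $\overline X\in|-K_{\overline Y}+2h|$ is smooth away from $\operatorname{Sing}\overline Y\times\bP^1$. Its equation has simple zeros on each of these lines. At those points $\overline X$ is locally a graph over $\overline Y$, so it has ODPs. Its preimage in $Y\times\bP^1$ is a small resolution and a member of $\cD(Y)$. Since $H^1(-K_{\overline Y})=0$, the equation extends to the smoothing, and a general extension smooths $\overline X$.
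\end{proof}

\begin{proposition}\label{rankone}
A Fano manifold $F$ of Picard number one and coindex at most $3$ is removable.
\end{proposition}

\begin{proof}
We may assume that $n=\dim F\ge3$. By the classification, $F$ is one of the following:
\begin{enumerate}
\item[(a)] a transversal intersection of hypersurfaces, possibly none, in a projective space, $G(2,5)$, $OG^+(5,10)$, $G(2,6)$, $LG(3,6)$ or $G_2^{\rm ad}$;
\item[(b)] a double cover of $\bP^n$, of $Q^n$, or of a smooth linear section of $G(2,5)$;
\item[(c)] a prime Fano 3-fold of genus $12$;
\item[(d)] a sextic hypersurface in $\bP(1^n,2,3)$.
\end{enumerate}
Cases (a) and (b) follow from Proposition \ref{homog} and Lemma \ref{inherit}.

In case (c) the index is $1$, so by Lemma \ref{base} we only need $\cD(F)\in\cW$. By \cite[Theorem 1.2]{P2}, there is a Fano 3-fold $\overline Y\subset\bP^{13}$ of genus $12$ and Picard number one, with a single ODP, which has as a small resolution the blow-up $Y$ of $\bP^3$ along a smooth rational quintic. It is smoothable \cite{Na}, and its smoothings have Picard number one \cite{JR}. So they lie in the deformation family of $F$. Now $Y$ is removable by Lemma \ref{blowdown}, and $\cD(F)\sim\cD(Y)$ by Lemma \ref{nodal}.

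In case (d) we have $-K_F=(n-1)H$, and $|H|$ has a base point. If $s$ line bundles of a Calabi--Yau configuration are nontrivial on $F$, then $2s\le n-1$. Lemma \ref{base} gives $s\ge n-3$. So $n\le5$, and that lemma leaves one configuration for each $n$.

\emph{The case $n=5$: $[F\|2H,2H]$.} One equation eliminates the variable of weight $2$. A general member is thus a double cover of $Q^3$ branched in $|-2K_{Q^3}|$. By Proposition \ref{quadric} it is equivalent to $\cD(Q^3)\in\cW$.

\emph{The case $n=4$: $[F\|3H]$.} Eliminating the variable of weight $3$ gives a sextic in $\bP(1^4,2)$ which misses the vertex. This is a member of $[W\|3\xi]$, where $W=\bP_{\bP^3}(\cO\oplus\cO(2))$. Choose $p\in W$ outside the divisor contracted by $|\xi|$, so that $\xi-E$ is free on $\Bl_pW$. Lemmas \ref{det} and \ref{blowup} give
\begin{align*}
[W\|3\xi]&\sim[W\times\bP^2\|(\xi+h)^{\times3}]\\
&\sim[\Bl_pW\times\bP^2\|(\xi-E+h)^{\times3}]\sim[\Bl_pW\|3(\xi-E)].
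\end{align*}
Let $T=\bP_{\bP^2}(\cO\oplus\cO(1)\oplus\cO(2))$, with tautological class $\eta$. Then $-K_T=3\eta$. The systems $|\xi-E|$ and $|\eta|$ map $\Bl_pW$ and $T$ onto the same cone in $\bP^9$, isomorphically over the complement of the vertex. This is the cone over $\Bl_{\rm pt}\bP^3=\bP_{\bP^2}(\cO(1)\oplus\cO(2))\subset\bP^8$. A general cubic section of it is a member of both $[\Bl_pW\|3(\xi-E)]$ and $[T\|3\eta]$. The latter lies in $\cW$ by Proposition \ref{grass}.

\emph{The case $n=3$: $\cD(F)$.} Let $Y$ be the blow-up of $\bP^3$ at seven general points $p_1,\dots,p_7$. Its anticanonical model $\overline Y$ is a sextic in $\bP(1^3,2,3)$ with $28$ ODPs. The contracted curves are the lines through two of the points and the twisted cubics through six, see \cite[Chapter IX]{DO} and \cite[\S7]{P1}. By Lemma \ref{nodal}, $\cD(F)\sim\cD(Y)$.

Let $C$ be the cubic through $p_1,\dots,p_6$, and let $Y'$ be the blow-up of $Y$ along its strict transform. Near the exceptional divisor $E$, this is the blow-up of an ODP of $\overline Y$. The system $|-K_{\overline Y}|$ presents $\overline Y$ as a double cover of the Veronese cone. Near the ODP the cover is $y^2=g(x_1,x_2,x_3)$, with $g$ of order $2$. The hyperplanes through the image of the ODP have no other common zero on $\overline Y$. They generate the ideal $(x_1,x_2,x_3)$, which becomes $\cO(-E)$ on $Y'$. Hence $-K_{Y'}$ is free, and it is big because $(-K_{Y'})^3=6$. Lemma \ref{blowup} gives $\cD(Y)\sim\cD(Y')$.

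Finally, $Y'$ is also obtained from $\Bl_{p_7}\bP^3$ by blowing up $C$, and then the six exceptional fibres over $p_1,\dots,p_6$. These centres have anticanonical degree $12$ and $1$. Since $\Bl_{p_7}\bP^3$ is a generalized Bott manifold, seven applications of Lemma \ref{blowdown} show that $Y'$ is removable. So $\cD(Y')\in\cW$.
\end{proof}

\begin{proposition}\label{fano}
Every Fano manifold $F$ of coindex at most $3$ is removable.
\end{proposition}

\begin{proof}
We may assume that $\rho(F)\ge2$, that $F$ is not a product, and that $-K_F$ is free, since otherwise $B\times F$ carries no anticanonical configuration. Lemma \ref{blowdown} settles del Pezzo surfaces.

The same lemma reduces dimension $3$ to \emph{primitive} Fano 3-folds, those which are not blow-ups of a Fano 3-fold along a curve. By \cite{MM}, the ones with $\rho\ge2$ are:
\begin{itemize}
\item the generalized Bott manifolds 2-34, 2-35, 2-36, 3-27, 3-31;
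\item divisors of bidegree $(2,2)$, $(1,2)$, $(1,1)$ in $\bP^2\times\bP^2$ (2-6, 2-24, 2-32);
\item double covers, with ample branch divisor, of $\bP^1\times\bP^2$, $Fl(1,2;3)$, $\Bl_{\rm pt}\bP^3$, $(\bP^1)^3$ (2-2 and 2-18, 2-6, 2-8, 3-1);
\item the family 3-2.
\end{itemize}
In the second and third items, the Picard group and nef cone are those of the ambient space or the base. So Lemma \ref{inherit} applies.

A member $F$ of the family 3-2 is a divisor of class $2\xi+b$ in $\bP(\cO^{\oplus2}\oplus\cO(a+b))$ over $\bP^1\times\bP^1$, where $a,b$ are the two rulings. The classes $a,b,\xi$ form a basis of $\operatorname{Pic}F$, and $-K_F=\xi+a$. In a decomposition of $-K_F$ into free line bundles, all summands but one come from $\bP^1\times\bP^1$. The remaining one is $\xi+(1-\alpha)a-\beta b$ with $\alpha,\beta\ge0$. The surface $F\cap\bP(\cO^{\oplus2})$ is a product of two curves, on which $(a,b,\xi)$ has degrees $(1,0,0)$ and $(0,2,1)$. So $\alpha\le1$ and $\beta=0$, and Lemma \ref{inherit} applies again.

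In dimension at least $4$, the remaining $F$ are as follows \cite{Wi,IP}:
\begin{itemize}
\item the homogeneous varieties $Fl(1,3;4)$ and the full flag variety of $Sp_4$;
\item $\bP_{\bP^3}(\cO\oplus\cO(2))$, $\bP_{\bP^3}(\cO^{\oplus2}\oplus\cO(1))$ and $\bP_{Q^3}(\cO\oplus\cO(1))$;
\item a double cover of $\bP^2\times\bP^2$ branched in bidegree $(2,2)$, a $(1,2)$ divisor in $\bP^2\times\bP^3$, a $(1,1)$ divisor in $\bP^2\times Q^3$, and an intersection of two $(1,1)$ divisors in $\bP^3\times\bP^3$;
\item the blow-up of $Q^4$ along a line, or along a conic whose plane is not in $Q^4$.
\end{itemize}
The first two items are covered by Propositions \ref{homog} and \ref{grass}. The last two manifolds are divisors of class $\xi+h$ in $\Bl_{\bP^1}\bP^5$ and of class $2\xi$ in $\Bl_{\bP^2}\bP^5$, and these ambient spaces are generalized Bott manifolds. In the last two items, the two generators of the nef cone of the ambient space or base give a basis of $\operatorname{Pic}F$, and neither is ample on $F$. So the nef cones agree and Lemma \ref{inherit} applies.
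\end{proof}

\begin{theorem}\label{main}
Let $V_0$ be a product of rational homogeneous varieties and Fano manifolds of coindex at most $3$, and let $V$ be a Grassmann tower over $V_0$. Every Calabi--Yau 3-fold which is a complete intersection of admissible divisors in $V$ belongs to $\cW$. Thus any two such 3-folds are connected by a finite sequence of conifold transitions.
\end{theorem}

\begin{proof}
By Propositions \ref{homog} and \ref{fano}, $(V_0,\Fr(V_0))$ is good. By Proposition \ref{grass}, each $(V_i,N_i)$ is good. By Theorem \ref{four}, $\cW$ is a single equivalence class.
\end{proof}

\begin{corollary}
Let $X$ be a complete intersection Calabi--Yau 3-fold in a product of arbitrary Fano manifolds of Picard number one. Then $X\in\cW$, unless $X$ is isomorphic to an intersection of fundamental divisors in a single factor which has coindex $4$ and is not homogeneous.
\end{corollary}

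\begin{proof}
Suppose that a factor $F$ has index at most $\dim F-3$. By Lemma \ref{base}, at least $\dim F-3$ equations are nontrivial on $F$. So equality holds, these equations are fundamental divisors on $F$, and $X$ lies in one copy of $F$. In all other cases, and when $F$ is homogeneous, Theorem \ref{main} applies.
\end{proof}

\section{Further discussions on toric ambient spaces}

\begin{theorem}\label{toric}
Every Calabi--Yau 3-fold which is a complete intersection of ample divisors in a smooth projective toric variety $V$ belongs to $\cW$.
\end{theorem}

\begin{proof}
Put $n=\dim V$. Then $V$ is Fano of pseudoindex $\iota\ge n-3$.

\emph{Step 1: $n\ge5$.} We show that $V$ is a generalized Bott manifold, so that Theorem \ref{main} applies. This holds if $\rho=\rho(V)\le2$ \cite{Kl}. If $\rho\ge3$, the inequality $\rho(\iota-1)\le n$ \cite{Ca} forces $\iota=n-3$. By the table in \cite[Theorem 1.1]{CO}, the cone of curves then has exactly $\rho$ extremal rays, of which at least $\rho-2$ are of fibre type.

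Contracting such a ray presents $V$ as a split projective bundle over a smooth toric variety \cite{R2}. Since the cone is simplicial, the other rays map to the extremal rays of the base, and those of fibre type remain so. After $\rho-2$ contractions we reach Picard number $2$.

\emph{Step 2: $n=4$, with two exceptions.} By \cite[Theorem 8.1]{Sa}, every smooth toric Fano 4-fold other than the del Pezzo variety $V^4$ and the pseudo del Pezzo variety $\widetilde V^4$ is joined to $\bP^4$ by equivariant blow-ups and blow-downs through smooth toric Fano 4-folds. So let $V$ and $V'=\Bl_ZV$ be toric Fano. We show that $[V\|-K_V]\sim[V'\|-K_{V'}]$.

If $Z$ has codimension $2$, this is Lemma \ref{blowup}. If $Z$ is a point $p$, then by \cite{Bo} either $V=\bP^4$, or $V=\Bl_{\bP^2}\bP^4$ with $p$ outside the exceptional divisor. Both of these and $\Bl_p\bP^4$ are generalized Bott manifolds. In the second case $V'$ is the blow-up of $\Bl_p\bP^4$ in codimension $2$. So all these configurations lie in $\cW$.

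Let $Z$ be the curve given by a cone $\langle v_1,v_2,v_3\rangle$. Let $W\to V$ and $W'\to V'$ be the blow-ups of the surfaces given by $\langle v_1,v_2\rangle$. On a smooth toric variety, an ample line bundle twisted by the ideal of an orbit closure is globally generated. Indeed, at each fixed point its monomial sections include $1$ and the local coordinates. Hence $-K_W$ and $-K_{W'}$ are free. Comparing fans, $W'$ is the blow-up of $W$ along the surface given by $\langle v_1+v_2,v_3\rangle$. Apply Lemma \ref{blowup} to each arrow of $V\leftarrow W\leftarrow W'\to V'$.

\emph{Step 3: $V^4$ and $\widetilde V^4$.} Let $x_1,\dots,x_4$ be a lattice basis, $x_0=-\sum_{i\ge1}x_i$, and $y_i=-x_i$. The maximal cones of $V^4$ are the $\langle x_i,x_j,y_k,y_l\rangle$ with distinct indices. Those of $\widetilde V^4$ are the ones among these which avoid $y_0$, together with $\langle x_1,\dots,x_4\rangle$ and the $\langle x_i,x_j,x_k,y_l\rangle$ with $\{i,j,k,l\}=\{1,2,3,4\}$.

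Modulo $x_4$, the rays other than $x_4,y_4$ give the eight vertices of a cube, or seven of them. Let $B$ be the toric Fano 3-fold of the face fan of their convex hull. The lists of cones give a morphism $V\to B$ with the following properties.
\begin{itemize}
\item The singularities of $B$ are ODPs, one for each square face.
\item Over the smooth locus $B^\circ$, the morphism is a $\bP^1$-bundle.
\item The fibre over the ODP of the square $x_i,y_k,x_j,y_l$ consists of the two surfaces given by $\langle x_i,x_j\rangle$ and $\langle y_k,y_l\rangle$, which meet in one point.
\end{itemize}
The relations $y_k+y_l+y_4=x_i+x_j$ and $x_i+x_j+x_4=y_k+y_l$ show that both surfaces are planes with normal bundle $\cO(-1)^{\oplus2}$.

Let $X\in|-K_V|$ be general, and let $X\to\overline X\to B$ be the Stein factorization. Over each ODP of $B$, the fibre of $X$ consists of two disjoint lines with normal bundle $\cO(-1)^{\oplus2}$. Over $B^\circ$, the local analysis in the proof of Proposition \ref{quadric} applies, with $k=1$ and $H=-K_V$. So $\overline X$ has only ODPs and $X\to\overline X$ is small. Over $B^\circ$ we have $\overline X=\{y^2=\gamma\}$, and $\gamma$ extends to a section of $-2K_B$. The double cover $\{y^2=\gamma\}$ of $B$ is normal by Serre's criterion, so it equals $\overline X$.

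By \cite{Na}, $B$ deforms to a smooth Fano 3-fold $B_t$. Since $H^1(-K_B)=H^1(-2K_B)=0$ and $-K_B$ is free, $-K_{B_t}$ is free and $\gamma$ extends. A general extension smooths $\overline X$ to a double cover of $B_t$. This cover is equivalent to $\cD(B_t)$ by Proposition \ref{quadric}, and so lies in $\cW$ by Theorem \ref{main}.
\end{proof}

Smoothness of $V$ cannot be dropped. A free quotient of a quintic by $\mathbb Z/5$ is an ample anticanonical divisor in the Gorenstein toric variety $\bP^4/(\mathbb Z/5)$, and its fundamental group keeps it out of $\cW$. We have not been able to decide the following two extensions of our results.

\begin{question}
Does Theorem \ref{toric} hold for all nef divisors? Does Theorem \ref{main} hold for all Fano factors?
\end{question}

For generalized Bott manifolds the first answer is yes, by Example \ref{examples}. The second question includes anticanonical divisors in Fano 4-folds. These 4-folds are not classified, so a different method would be needed.

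\end{document}
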